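\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\begin{document}

\title{Jet schemes of theta divisors and normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. Primary 14E18; Secondary 14B05, 14H51.}

\begin{abstract}
Zhu computed the dimension of the space of $m$-jets centered on the singular locus of the theta divisor of a smooth projective curve. We give a short elementary proof of this theorem by pulling the theta divisor back to a union of coordinate hyperplanes. The argument also determines the dimension of the space of $m$-jets centered at each single point. We include a brief proof of Zhu's formula for the log canonical threshold of $(\Pic^d(C),W^r_d(C))$ on a general curve.
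\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $C$ is a smooth projective curve of genus $g$, and the ground field $k$ is algebraically closed of characteristic zero. The line bundles of degree $d$ with more than $r$ independent sections form the Brill--Noether locus $W^r_d(C)\subseteq\Pic^d(C)$, and $\Theta=W^0_{g-1}(C)$ is the theta divisor. Riemann found that $\Theta$ has multiplicity $h^0(L)$ at a point $L$, and Kempf \cite{Kem} showed that its singularities are rational.

Zhu \cite{Zhu} studied these singularities by means of jets. We write $X_m$ for the scheme of morphisms $\Spec k[t]/(t^{m+1})\to X$, and $X_{m,x}$ for the fiber over $x$ of the projection $\pi^X_m\colon X_m\to X$. The main result of \cite{Zhu} is the following.

\begin{thma}[Zhu]
Let $g\geq 3$ and $m\geq 1$. Then
\[
\dim(\pi^\Theta_m)^{-1}(\Theta_{\sing})=
\begin{cases}
(g-1)(m+1)-1&\text{if $C$ is hyperelliptic,}\\
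(g-1)(m+1)-2&\text{if $C$ is nonhyperelliptic,}
\end{cases}
\]
unless $C$ is nonhyperelliptic of genus $3$, in which case $\Theta_{\sing}$ is empty.
\end{thma}

The last clause is left implicit in \cite{Zhu}. The theorem implies that every $\Theta_m$ is irreducible, and hence it gives Kempf's theorem.

Our purpose is to prove Theorem A by a direct argument, which runs as follows. Given $L\in\Theta$ with $l=h^0(L)$, choose general points $p_1,\dots,p_l\in C$ and consider the map
\[
C^l\longrightarrow\Pic^{g-1}(C),\qquad (q_1,\dots,q_l)\longmapsto L\Big(\sum q_i-\sum p_i\Big).
\]
One exact sequence shows that near $(p_1,\dots,p_l)$ the pull-back of $\Theta$ has the equation $x_1\cdots x_l=0$. The jets of this divisor can be counted by hand, and the codimension of the space of jets centered at a point cannot increase under pull-back. The resulting bound matches the one obtained by counting equations, and so
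\begin{equation}\label{fiber}\tag{$\ast$}
\dim\Theta_{m,L}=m(g-1)+\min\{m,\,l-1\}.
\end{equation}
Theorem A follows on adding the dimensions of the loci $W^{l-1}_{g-1}(C)$, for which we use Martens' theorem, as Zhu does.

Let us compare this with earlier arguments. Zhu stratifies $\Theta_{m,L}$ by the Smith normal form of a matrix over $k[t]/(t^{m+1})$, and bounds each stratum by following the obstructions to lifting flags of sections. This gives $\dim\Theta_{m,L}\leq m(g-1)+2l-2$, and a further argument comparing different values of $m$ is needed to conclude. One can also obtain the upper bounds in Theorem A by first determining the singularities of $\Theta$. They are rational by \cite{Kem} or \cite{EL}, or by the recent work of Bath and Musta\c{t}\u{a} \cite{BM} on determinantal hypersurfaces. For nonhyperelliptic $C$ they are terminal, since the Abel map is a small resolution (see \cite{BB}). The estimate for the jets is then supplied by the theorems of \cite{Mus1} and \cite{EMY}, which rest on resolution of singularities and motivic integration. Finally, explicit local models of $\Theta$ were given by Budur \cite{Bud} for general curves, and by Budur and Doan \cite{BD} for hyperelliptic curves. Our proof treats all curves at once. It needs no obstruction theory, tangent cones, resolutions or motivic integration. To our knowledge, the equality \eqref{fiber} has not been recorded before for arbitrary curves.

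Both ingredients of the proof have a history. Moving $L$ to $L(\sum q_i-\sum p_i)$ is a device that goes back to Riemann, and the equation $x_1\cdots x_l$ may be viewed as a local counterpart of the determinantal identities of Fay \cite[Chapter II]{Fay}. One-parameter deformations of this kind are used to compute multiplicities in \cite{CMK}. The inequality for pull-backs is the elementary step in the approach to inversion of adjunction through jets, see \cite{Mus2} and \cite{EMY}. Our contribution is the observation that together they compute $\dim\Theta_{m,L}$.

The second result of \cite{Zhu} concerns the line bundles whose Petri map
\[
\mu_0\colon H^0(L)\otimes H^0(K_C\otimes L^{-1})\longrightarrow H^0(K_C)
\]
is injective. By Gieseker's theorem \cite{Gie}, every line bundle on a general curve has this property.

\begin{thmb}[Zhu]
Let $d\leq g-1$ and $r\geq 0$, and let $L\in W^r_d(C)$ with $l=h^0(L)$. If the Petri map of $L$ is injective, in particular if $C$ is general, then
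\[
\lct_L(\Pic^d(C),W^r_d(C))=\min_{1\leq i\leq l-r}\frac{(l+1-i)(g-d+l-i)}{l+1-r-i}.
\]
\end{thmb}

We prove this as well, but here we claim no new idea. Budur \cite{Bud} deduced it from the fact that $W^r_d(C)$ is locally a generic determinantal variety, and noted that this fact has an elementary proof. The thresholds of generic determinantal varieties are due to Johnson \cite{Joh} and Docampo \cite{Doc}. We reduce the first step to the smoothness of one map, and the second to an induction using the first of Johnson's blow-ups.

There are two sections. Section 1 fixes notation and proves the two lemmas on pull-backs, with Riemann's theorem as a by-product. Section 2 contains the proofs of \eqref{fiber} and of Theorems A and B.

\section{Jet schemes and local equations of Brill--Noether loci}

Let $X$ be a smooth variety of dimension $n$, with local parameters $z_1,\dots,z_n$ at a point $x$. An $m$-jet centered at $x$ is given by arbitrary truncated series
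\[
z_i(t)=\sum_{j=1}^m z_{ij}t^j\in k[t]/(t^{m+1}),\qquad 1\leq i\leq n.
\]
Thus $X_{m,x}$ is an affine space of dimension $mn$, whose origin is the constant jet. If $H\subseteq X$ is a closed subscheme containing $x$, then $H_{m,x}\subseteq X_{m,x}$ is defined by the coefficients of $t,\dots,t^m$ in $f(z(t))$, where $f$ runs over the local equations of $H$. By $\codim H_{m,x}$ we mean $mn-\dim H_{m,x}$.

\begin{lemma}\label{pullback}
Let $\varphi\colon Y\to X$ be a morphism of smooth varieties with $\varphi(y)=x$. Let $H\subseteq X$ be a closed subscheme containing $x$, and let $G=\varphi^{-1}(H)$ be its scheme-theoretic inverse image. Then
\[
\codim H_{m,x}\geq\codim G_{m,y}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $H_{m,x}$ of maximal dimension. The connected group $k^*$ acts on $H_{m,x}$ by $t\mapsto ct$, that is, by $z_{ij}\mapsto c^jz_{ij}$. It preserves the closed set $Z$, which therefore contains the origin. Hence
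\[
\Gamma=\{(\gamma,\delta)\in Y_{m,y}\times Z\mid \varphi\circ\gamma=\delta\}
\]
is nonempty. It is cut out by $mn$ equations, and the first projection maps it injectively into $G_{m,y}$. Consequently
\[
\dim G_{m,y}\geq\dim\Gamma\geq\dim Y_{m,y}+\dim Z-mn.\qedhere
\]
\end{proof}

We next recall the scheme structure of $W^r_d(C)$ from \cite[Chapter IV, \S 3]{ACGH}. (The results that we quote from this book hold over $k$ by the Lefschetz principle.) Let $\cL$ be a line bundle on $S\times C$ of degree $d$ on the fibers of $\pr\colon S\times C\to S$. The inverse image of $W^r_d(C)$ under the induced map $S\to\Pic^d(C)$ is defined by a Fitting ideal of $R^1\pr_*\cL$. Explicitly, for \emph{any} local presentation
\begin{equation}\label{presentation}
\cO_S^{\,a}\xrightarrow{\ A\ }\cO_S^{\,b}\longrightarrow R^1\pr_*\cL\longrightarrow 0
\qquad\text{with}\quad a-b=d+1-g,
\end{equation}
it is defined by the minors of $A$ of size $a-r$.

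The usual presentation comes from the map $\pr_*\cL(E)\to\pr_*(\cL(E)|_{S\times E})$, where $E$ is an effective divisor of large degree on $C$. At a point corresponding to a line bundle $L$, this map has kernel $H^0(L)$ and cokernel $H^1(L)$. Take for $\cL$ a Poincar\'e bundle, and split off a maximal invertible block by row and column operations. On a neighborhood of $L$ in $\Pic^d(C)$ we get a presentation \eqref{presentation} with
\begin{equation}\label{minimal}
a=h^0(L),\qquad b=h^1(L),\qquad A(L)=0.
\end{equation}

The next lemma is the geometric step in the proof of Theorem A.

\begin{lemma}\label{crossings}
Let $L\in\Theta$ and $l=h^0(L)$. Let $y=(p_1,\dots,p_l)$ be a general point of $C^l$, and let $x_i$ be a local parameter at $p_i$ on the $i$-th factor. Define
\[
\varphi\colon C^l\longrightarrow\Pic^{g-1}(C),\qquad \varphi(q_1,\dots,q_l)=L\Big(\sum q_i-\sum p_i\Big),
\]
so that $\varphi(y)=L$. Near $y$, the scheme $\varphi^{-1}(\Theta)$ is defined by $x_1\cdots x_l$.
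\end{lemma}

\begin{proof}
Put $D=\sum p_i$. By Riemann--Roch, both $L$ and $K_C\otimes L^{-1}$ have exactly $l$ independent sections. Since the $p_i$ are general, they are distinct, and
\[
H^0(L(-D))=0,\qquad H^1(L(D))=H^0(K_C\otimes L^{-1}(-D))^*=0.
\]
By semicontinuity, $H^1(L(\sum q_i))=0$ for all $q=(q_1,\dots,q_l)$ in a neighborhood $Y$ of $y$. For such $q$ we have $h^0(L(\sum q_i))=l$, so the inclusion $H^0(L)\subseteq H^0(L(\sum q_i))$ is an equality.

Let $Q$ be the divisor $\sum_i\{(q,z)\mid z=q_i\}$ on $Y\times C$, and let $\sigma$ be the canonical section of $\cO(Q)$. We keep the names $L$ and $D$ for the pull-backs to $Y\times C$. Fix a basis $s_1,\dots,s_l$ of $H^0(C,L)$. By the previous paragraph and base change, $R^1\pr_*L(Q)=0$, and $\pr_*L(Q)$ is free with basis $\sigma s_1,\dots,\sigma s_l$. The map $\varphi$ is induced by the family $L(Q-D)$. Pushing forward the sequence
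\[
0\longrightarrow L(Q-D)\longrightarrow L(Q)\longrightarrow\bigoplus_{i=1}^l L(Q)|_{Y\times\{p_i\}}\longrightarrow 0,
\]
we obtain a presentation
\[
\cO_Y^{\,l}\xrightarrow{\ A\ }\bigoplus_{i=1}^l L(Q)|_{Y\times\{p_i\}}\longrightarrow R^1\pr_*L(Q-D)\longrightarrow 0,
\]
in which $A_{ij}$ is the restriction of $\sigma s_j$ to $Y\times\{p_i\}$.

Near $y$ we have $q_h\neq p_i$ for $h\neq i$, so $Q$ restricts on $Y\times\{p_i\}$ to the reduced divisor $q_i=p_i$. In a suitable local trivialization, $\sigma$ therefore restricts to $x_i$. Thus $A_{ij}=x_i\,s_j(p_i)$, and $\varphi^{-1}(\Theta)$ is defined by
\[
\det A=\det\big(s_j(p_i)\big)\cdot x_1\cdots x_l.
\]
The constant $\det(s_j(p_i))$ is nonzero because $H^0(L(-D))=0$.
\end{proof}

\begin{theorem}[Riemann]\label{riemann}
The multiplicity of $\Theta$ at a point $L\in\Theta$ is $h^0(L)$. In particular, $\Theta_{\sing}=W^1_{g-1}(C)$ as sets.
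\end{theorem}

\begin{proof}
Put $l=h^0(L)$. By \eqref{minimal}, a local equation of $\Theta$ is the determinant of an $l\times l$ matrix vanishing at $L$, so $\mult_L\Theta\geq l$. The order of a function cannot decrease under pull-back, so Lemma \ref{crossings} gives $\mult_L\Theta\leq l$.
\end{proof}

\section{Jets of the theta divisor and thresholds of the $W^r_d$ loci}

We begin with the jets centered at one point.

\begin{theorem}\label{fiberthm}
If $L\in\Theta$ and $l=h^0(L)$, then for every $m\geq 1$
\[
\dim\Theta_{m,L}=m(g-1)+\min\{m,\,l-1\}.
\]
\end{theorem}

\begin{proof}
The assertion is that $\codim\Theta_{m,L}=\max\{0,\,m+1-l\}$. A local equation $f$ of $\Theta$ has order $l$ at $L$, so only the coefficients of $t^l,\dots,t^m$ in $f(z(t))$ can be nonzero. The nonempty set $\Theta_{m,L}$ is thus cut out by $\max\{0,\,m+1-l\}$ equations, and its codimension is at most this number.

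For the opposite inequality, Lemmas \ref{pullback} and \ref{crossings} reduce us to showing that $\codim G_{m,y}\geq m+1-l$, where $G$ is defined near $y$ by $x_1\cdots x_l$. For a jet centered at $y$, let $e_i\in\{1,\dots,m+1\}$ be the order of $x_i(t)$, with $e_i=m+1$ if $x_i(t)=0$. The jet lies in $G_{m,y}$ if and only if $\sum e_i\geq m+1$. The jets with given orders $e_1,\dots,e_l$ form a locally closed set of codimension $\sum(e_i-1)$. Hence $G_{m,y}$ is a finite union of sets of codimension at least $m+1-l$.
\end{proof}

Assume now that $g\geq 3$. Put $\varepsilon=1$ if $C$ is hyperelliptic, and $\varepsilon=2$ otherwise. Martens' theorem \cite[Chapter IV, (5.1)]{ACGH}, together with Clifford's theorem, states that
\begin{equation}\label{martens}
\dim W^{l-1}_{g-1}(C)\leq g+2-2l-\varepsilon\qquad\text{for } l\geq 2,
\end{equation}
where a negative bound means that the locus is empty. For $l=2$ the bound is attained whenever it is nonnegative. In the hyperelliptic case this is part of Martens' theorem. In the other case it follows from the existence theorem \cite[Chapter V, (1.1)]{ACGH}, by which $W^1_{g-1}(C)$ is nonempty of dimension at least $g-4$ for $g\geq4$.

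\begin{proof}[Proof of Theorem A]
If $g=3$ and $\varepsilon=2$, then $\Theta_{\sing}=W^1_{g-1}(C)$ is empty by \eqref{martens}. In all other cases $\Theta_{\sing}$ is nonempty of dimension $g-2-\varepsilon$. By Theorem \ref{fiberthm}, each fiber of $\pi_m^\Theta$ over it has dimension at least $m(g-1)+1$. Therefore
\[
\dim(\pi^\Theta_m)^{-1}(\Theta_{\sing})\geq(m+1)(g-1)-\varepsilon.
\]
Conversely, $\Theta_{\sing}$ is the union of the finitely many locally closed sets on which $h^0$ takes a fixed value $l\geq2$. By \eqref{martens} and Theorem \ref{fiberthm}, the inverse image of such a set has dimension at most
\[
(g+2-2l-\varepsilon)+m(g-1)+(l-1)=(m+1)(g-1)-\varepsilon-(l-2),
\]
and this is at most $(m+1)(g-1)-\varepsilon$.
\end{proof}

To pass from jets to singularities we use two criteria, as in \cite{Zhu}. Let $H$ be a normal irreducible divisor on a smooth variety. Then $H$ has rational singularities if and only if every $H_m$ is irreducible \cite[Theorem 0.1]{Mus1}. It has terminal singularities if and only if $\dim(\pi^H_m)^{-1}(H_{\sing})\leq(m+1)\dim H-2$ for all $m\geq 1$ \cite[Theorem 3.3]{EMY}. These criteria are used only in the following corollary.

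\begin{corollary}
If $g\geq3$, then $\Theta_m$ is irreducible of dimension $(m+1)(g-1)$ for every $m$. The singularities of $\Theta$ are rational, and they are terminal exactly when $C$ is nonhyperelliptic.
\end{corollary}

\begin{proof}
The divisor $\Theta$ is irreducible, being an image of $C^{g-1}$. It is smooth in codimension one by \eqref{martens}, hence normal. The jets centered on its smooth locus form an irreducible open subset of $\Theta_m$ of dimension $(m+1)(g-1)$. Locally $\Theta_m$ is defined by $m+1$ equations in a smooth variety of dimension $(m+1)g$, so each of its components has dimension at least $(m+1)(g-1)$. By Theorem A, no component lies over $\Theta_{\sing}$. This proves the first assertion, and the rest follows from Theorem A and the two criteria.
\end{proof}

We turn to log canonical thresholds, for which we refer to \cite[\S 9.3.B]{Laz}. Let $I$ be a nonzero ideal sheaf on a smooth variety $X$. Then $\lct(I)$ is the infimum of the ratios
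\[
\frac{1+\ord_F(K_{X'/X})}{\ord_F(I)},
\]
taken over the prime divisors $F$ on smooth varieties $X'$ proper and birational over $X$. The local threshold $\lct_x(I)$ is the infimum over those $F$ whose image contains $x$. Both can be computed on any one log resolution. Since log resolutions pull back under smooth morphisms, the local threshold is unchanged by smooth pull-back.

\begin{lemma}[\cite{Joh}, \cite{Doc}]\label{generic}
Let $1\leq s\leq a\leq b$, and let $I_s$ be the ideal of $s\times s$ minors on the affine space of $b\times a$ matrices. Then
\[
\lct_0(I_s)=\lct(I_s)=\min_{0\leq j<s}\frac{(a-j)(b-j)}{s-j}.
\]
\end{lemma}

\begin{proof}
The set of points $x$ with $\lct_x(I_s)=\lct(I_s)$ is nonempty, closed and stable under scaling, so it contains $0$. Denote the common value by $c(a,b,s)$. We also put $I_0=(1)$ and $c(a,b,0)=\infty$.

Blow up the origin. Up to a permutation of rows and columns, each standard chart maps to the space of matrices by
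\[
(u,v,w,B)\longmapsto u\begin{pmatrix}1&v\\ w&B+wv\end{pmatrix}.
\]
Here the coordinates on the chart are a scalar $u$, a row $v$, a column $w$ and a $(b-1)\times(a-1)$ matrix $B$. The relative canonical divisor is defined by $u^{ab-1}$. Clearing the first row and column shows that $I_s$ pulls back to $u^sI_{s-1}(B)$.

Take a log resolution of $I_{s-1}$ on the space of matrices $B$, and form its product with the affine space of the $(u,v,w)$. This is a log resolution of $u^sI_{s-1}(B)$. Its divisors are $u=0$, with ratio $ab/s$, and those coming from the resolution of $I_{s-1}$, with their ratios unchanged. As the charts cover the blow-up, we get
\[
c(a,b,s)=\min\{ab/s,\ c(a-1,b-1,s-1)\}.
\]
The formula follows by induction on $s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $b=h^1(L)=g-d+l-1$, so that $b\geq l$. We regard the matrix $A$ of \eqref{minimal} as a morphism from a neighborhood of $L$ in $\Pic^d(C)$ to the space of $b\times l$ matrices. The ideal of $W^r_d(C)$ is the pull-back of $I_{l-r}$, and likewise $W^{l-1}_d(C)$ is the scheme-theoretic fiber $A^{-1}(0)$.

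It follows that the kernel of the differential $dA_L$ is the tangent space of $W^{l-1}_d(C)$ at $L$. Since $h^0(L)=l$, this tangent space is the annihilator of the image of $\mu_0$ in $H^1(\cO_C)=H^0(K_C)^*$ \cite[Chapter IV, (4.2)]{ACGH}. As $\mu_0$ is injective, the kernel has codimension $lb$. Hence $dA_L$ is surjective and $A$ is smooth at $L$. By Lemma \ref{generic},
\[
\lct_L(\Pic^d(C),W^r_d(C))=\lct_0(I_{l-r})=\min_{0\leq j<l-r}\frac{(l-j)(b-j)}{l-r-j}.
\]
Setting $i=j+1$ gives the stated formula.
\end{proof}

\end{document}
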